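\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newenvironment{pf}{\par\noindent\emph{Proof: }}{\hfill$\blacksquare$\par\smallskip}

\begin{document}

\title{The dimensions in which almost every quantum channel has positive capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
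\maketitle

\begin{abstract}
A random quantum channel is known to have positive quantum capacity almost surely when its environment is smaller than its output. We determine all the dimensions in which this happens. With input, output and environment of dimensions $d_A,d_B,d_E$, the condition is $d_E<\min\{d_A+d_B-1,\,d_Ad_B/2\}$, and it is the same for the private capacity. We then show, for a larger class of channels, that the capacity vanishes exactly when the environment is completely less noisy than the receiver. The main step is that such a channel can itself carry the side system that appears in this comparison.
\end{abstract}

\section{Introduction}

Let $A,B,E$ be Hilbert spaces of finite dimensions $d_A\ge2$, $d_B\ge2$ and $d_E$, with $d_A\le d_Bd_E$. An isometry $V:A\to B\otimes E$ defines a channel $N(\rho)=\tr_E V\rho V^\dagger$ to the receiver, and a complementary channel $N^c(\rho)=\tr_B V\rho V^\dagger$ to the environment. Their Kraus operators are $K_e=(1\otimes\bra e)V$ and $L_i=(\bra i\otimes1)V$ respectively.

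The quantum capacity $Q(N)$ is positive if and only if $H(Z|B^n)<0$ for some $n$ and some input state on $A^n$ and a reference $Z$ \cite{lloyd,devetak}. The private capacity $P(N)\ge Q(N)$ is positive if and only if $I(U;B^n)>I(U;E^n)$ for some $n$ and some ensemble of inputs with classical label $U$ \cite{devetak,cwy}. A \emph{random channel} is one whose isometry is Haar distributed, and ``almost every'' refers to this measure.

\begin{definition}\label{def:cln}
The environment of $N$ is \emph{completely less noisy} than the receiver \cite{hrf}, written $N^c\succeq N$, if
\[
I(U;ER)\ge I(U;BR)
\]
for every finite-dimensional side system $R$ and every ensemble of states on $AR$ with label $U$.
\end{definition}

This is a quantum version of the order of K\"orner and Marton \cite{km}; see also \cite{watanabe}.

\begin{remark}\label{re:anti}
A channel is \emph{antidegradable} if $N=\cD\circ N^c$ for some channel $\cD$. By data processing, such a channel has $N^c\succeq N$ and $P(N)=0$.
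\end{remark}

\begin{definition}\label{def:sing}
A channel is \emph{singular} if there are unit vectors $\psi,\varphi\in A$ and $u,v\in B$ such that
\[
N(\kb\psi\psi)\ket v=0,\qquad \bra vN(\kb\varphi\psi)\ket u\ne0 .
\]
\end{definition}

Deciding which channels have positive quantum capacity is a basic open problem \cite{ss}, and no fixed number of channel uses suffices as a test \cite{cubitt}. For random channels, Singh and Datta \cite{sd} proved that $Q>0$ almost surely when $d_E<d_B$. They perturb a pure input on one channel use, a method developed by Siddhu \cite{siddhu}, and use the fact that the output then has a kernel while the state of the environment has none. When $d_E\ge d_B$ this asymmetry disappears or is reversed. To our knowledge, it has not been determined for which of these dimensions the capacity is almost surely positive.

We answer this question for all $(d_A,d_B,d_E)$. The range turns out to be much larger than $d_E<d_B$. Almost every channel on $\C^d$, $d\ge3$, with $2d-2$ Kraus operators has positive capacity, and this is false with $2d-1$. For every $d\ge3$, almost every channel from $\C^d$ to a \emph{qutrit} has positive capacity even with an environment of dimension $d+1$.

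Our codes use many channel uses, and build on work about activation. Smith and Yard \cite{sy} showed that an erasure channel converts private capacity into quantum capacity. Zhu and Wang \cite{zw1} obtained the same conversion from a particular qutrit channel by means of a single-excitation encoding. In \cite{zw2} they used an asymmetry of supports to activate private capacity. Iyer et al.\ \cite{iyer} note that a failure of $N^c\succeq N$ gives positive capacity when arbitrary symmetric side channels are available. We show that a singular channel needs no such help, and we find the dimensions in which a random channel is singular and violates $N^c\succeq N$.

Section~\ref{sec:random} treats random channels. Section~\ref{sec:class} characterizes zero capacity for a class that contains all singular channels.

\section{Random channels}\label{sec:random}

\begin{theorem}\label{th:main}
If
\begin{equation}\label{eq:main}
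d_E<\min\Big\{d_A+d_B-1,\ \frac{d_Ad_B}{2}\Big\},
\end{equation}
then $Q(N)>0$ for almost every channel $N$. If \eqref{eq:main} fails, then $P(N)=Q(N)=0$ on a nonempty open set of isometries, and hence with positive probability.
\end{theorem}

For $d_A,d_B\ge3$, condition \eqref{eq:main} reads $d_E\le d_A+d_B-2$. When $d_A$ or $d_B$ equals $2$, it reads $d_E<\max\{d_A,d_B\}$.

\subsection{Achievability}

The first two lemmas show that a singular channel with $N^c\not\succeq N$ has positive capacity. The other three show that both properties hold almost surely under \eqref{eq:main}.

\begin{lemma}\label{le:ppm}
Let $M$ be a singular channel. There is a $\lambda\in(0,1]$ such that for every dimension $D$ there are an integer $m$ and channels $\cE,\cD,\cG$ with
\begin{equation}\label{eq:sim}
\cD\circ M^{\otimes m}\circ\cE=\lambda\,\id_D+(1-\lambda)\,\cG .
\end{equation}
\end{lemma}

\begin{pf}
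We use the single-excitation encoding of \cite{zw1}, with an added step that restores the excited site. Let $V$ be the isometry of $M$, and take $\psi,\varphi,u,v$ from Definition~\ref{def:sing}. Removing the $\psi$-component of $\varphi$ does not change $\bra vM(\kb\varphi\psi)\ket u$, so we may assume $\varphi\perp\psi$. Put $\Psi=V\psi$ and $\xi=(\kb uv\otimes1)V\varphi$. Then $(\bra v\otimes1)\Psi=0$, and
\[
\lambda:=|\ip\Psi\xi|^2=|\bra vM(\kb\varphi\psi)\ket u|^2>0 .
\]

Take $m=D$. Encode $\ket j$ as the product state with $\varphi$ in position $j$ and $\psi$ elsewhere; these states are orthonormal. The decoder has the partial isometry
\[
W=\sum_{j=1}^D\ket j\otimes\kb uv_j\otimes\bigotimes_{l\ne j}(1-\kb vv)_l
\]
as one Kraus operator, after which it discards $B^D$. On the kernel of $W$ it outputs a fixed state.

In the branch $W$, the input $\ket j$ becomes $\ket j\otimes\xi_j$, where $\xi_j$ is the product with $\xi$ in position $j$ and $\Psi$ elsewhere. We have $\ip{\xi_l}{\xi_j}=\lambda$ for $l\ne j$, and $\|\xi_j\|^2=\|\xi\|^2\ge\lambda$. This branch therefore acts as
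\[
\rho\mapsto\lambda\rho+(\|\xi\|^2-\lambda)\sum_j\kb jj\rho\kb jj .
\]
So the simulated channel minus $\lambda\,\id_D$ is completely positive, which is \eqref{eq:sim}.
\end{pf}

The constant $\lambda$ may be very small. What matters is that it does not depend on $D$.

We use the wiretap coding theorem \cite{devetak,cwy} in the following form. Let two classical--quantum channels with input $X$ and outputs $Y$ and $Y'$ satisfy $I(X;Y)>I(X;Y')$ for some input distribution. Then for every $\epsilon>0$ there are $n$, $L\ge2^{1/\epsilon}$, and a stochastic encoder of a uniform message $U\in[1:L]$ such that
\begin{equation}\label{eq:wt}
H(U|Y^n)\le\epsilon\log L,\qquad I(U;Y'^{\,n})\le\epsilon\log L .
\end{equation}

\begin{lemma}\label{le:act}
Let $M$ satisfy the conclusion of Lemma~\ref{le:ppm}, and let $N^c\not\succeq N$. Then $Q(N\otimes M)>0$.
\end{lemma}

\begin{pf}
Fix $\epsilon=\lambda/4$. Let $S$ be the binary variable that selects one of the two terms in \eqref{eq:sim}. Conditioning on $S$ changes a conditional entropy by at most one bit, and $1\le\epsilon\log L$.

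We first produce private information. Some ensemble on $AR$ has $I(X;BR)>I(X;ER)$. Apply \eqref{eq:wt} with $Y=BR$ and $Y'=ER$. Send $A^n$ through $N^{\otimes n}$, and send $R^n$ through the channel \eqref{eq:sim}, with output $\hat R$. Then
\begin{align*}
I(U;B^n\hat R)&\ge I(U;B^n\hat R|S)-1\\
&\ge\lambda(1-\epsilon)\log L-1>\epsilon\log L .
\end{align*}
The state of the environment of $N^{\otimes n}\otimes M^{\otimes m}$ is obtained from that of $E^nR^n$ by a channel. Its information about $U$ is thus at most $\epsilon\log L$. So for $N_1=N^{\otimes n}\otimes M^{\otimes m}$ there is an ensemble that gives the receiver more information than the environment.

We now convert this into coherent information, following \cite{sy,zw1}. Apply \eqref{eq:wt} to $N_1$ and $N_1^c$. Write $A_1,B_1,E_1$ for the input, output and environment of the resulting block. Purify its $L$ code states by vectors $\psi_s\in A_1\otimes F$ whose marginals on $F$ have orthogonal supports, and use the input
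\[
L^{-1/2}\sum_{s=1}^L\ket s_Z\ket{\psi_s}_{A_1F} .
\]
Orthogonality gives $H(B_1F)=H(U)+H(E_1|U)$. Purity gives $H(ZB_1F)=H(E_1)$. Discarding $F$ dephases $Z$. Hence
\begin{align*}
-H(Z|B_1F)&=H(U|E_1)\ge(1-\epsilon)\log L,\\
-H(Z|B_1)&=-H(U|B_1)\ge-\epsilon\log L .
\end{align*}
Send $F$ through another channel of the form \eqref{eq:sim}, with output $\hat F$. In the branch $\cG$ we use strong subadditivity, $H(Z|B_1\hat F)\le H(Z|B_1)$. This yields
\[
-H(Z|B_1\hat F)\ge\big(\lambda(1-\epsilon)-\epsilon\big)\log L-1>0 .
\]
Finitely many uses of $N\otimes M$ thus simulate a channel of positive quantum capacity.
\end{pf}

The next lemma is linear algebra. We regard a $d_B\times d_A$ matrix as a list of $d_B$ vectors in $\C^{d_A}$. For a space $\cK$ of such lists, let $\cT(\cK)$ be the space of $d_B\times d_B$ arrays $(t_{ij})$, with entries $t_{ij}\in\C^{d_A}$, all of whose rows and columns belong to $\cK$. It is the direct sum of its symmetric and antisymmetric parts, $\cT^+(\cK)$ and $\cT^-(\cK)$. The space $\cT^+$ is known in geometry as the first prolongation of $\cK$.

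For a linear map $V:A\to B\otimes E$ with slices $K_e$, and $w:E\to B$, put
\[
\Phi^\pm_V(w)=(1\mp\mathrm{SWAP})(1\otimes w)V .
\]
If the $K_e$ form a basis of $\cK$, then $w\mapsto(1\otimes w)V$ identifies $\ker\Phi_V^\pm$ with $\cT^\pm(\cK)$. We regard $\Phi^+_V$ as a map into $\mathrm{Hom}(A,\wedge^2B)$.

\begin{lemma}\label{le:alg}
Let $k_0=\lceil d_Ad_B/2\rceil$.
\begin{enumerate}
\item There are rank-one matrices $K_1,\dots,K_{k_0}$, with no common kernel, for which $\Phi^+_V$ is onto.
\item If $d_E<d_Ad_B/2$, then for almost every $V$ the $K_e$ are linearly independent and their span $\cK$ satisfies $\dim\cT(\cK)<d_E$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $h=\lfloor d_B/2\rfloor$. Fix subspaces $\mathcal U_+$ and $\mathcal U_-$ of $\C^{d_A}$ of dimensions $\lceil d_A/2\rceil$ and $\lfloor d_A/2\rfloor$. Choose invertible $d_A\times d_A$ matrices $J_1,\dots,J_h$ such that
\begin{itemize}
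\item each $J_l$ has distinct eigenvalues;
\item $J_lJ_{l'}-J_{l'}J_l$ is invertible for $l\ne l'$;
\item $\mathcal U_\pm\cap J_l^{-1}\mathcal U_\pm$ has dimension $\max\{0,2\dim\mathcal U_\pm-d_A\}$.
\end{itemize}
Each requirement defines a nonempty Zariski-open set, so they can all be met. For the second, consider $\mathrm{diag}(1,\dots,d_A)$ and a cyclic shift. Commutator conditions of this kind go back to Strassen \cite{strassen}.

Let $\cK_\pm$ consist of the lists $(x_1,J_1x_1,\dots,x_h,J_hx_h)$, followed by one vector of $\mathcal U_\pm$ if $d_B$ is odd. Then $\dim\cK_+=k_0$ and $\dim\cK_-=\lfloor d_Ad_B/2\rfloor$. The eigenvectors of the $J_l$, with a basis of $\mathcal U_+$ if $d_B$ is odd, give a basis of $\cK_+$ made of rank-one matrices $K_e=b_ey_e^T$. The $b_e$ span $\C^{d_B}$ and the $y_e$ span $\C^{d_A}$.

Cut an array $t\in\cT(\cK_\pm)$ into blocks along the pairs of indices. The $2\times2$ block $(l,l')$ is determined by its first entry $x$, and its last entry equals both $J_lJ_{l'}x$ and $J_{l'}J_lx$. So the block vanishes for $l\ne l'$. For $l=l'$ it is symmetric, and $x$ is free. If $d_B$ is odd, the corner entry is free in $\mathcal U_\pm$, and each of the $2h$ border blocks is parametrized by $\mathcal U_\pm\cap J_l^{-1}\mathcal U_\pm$. Let $\nu=1$ if $d_Ad_B$ is odd, and $\nu=0$ otherwise. We obtain $\cT^-(\cK_-)=0$ and
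\[
\dim\cT^+(\cK_+)=k_0+h\nu=d_Bk_0-d_A\binom{d_B}{2}.
\]
By rank--nullity, this proves Part 1.

For Part 2, let $f$ be the linear functional on $\cK_+$ with $f(K_e)=1$ for all $e$. Applying $f$ to each column of an array defines a map $\cT^+(\cK_+)\to\C^{d_B}$ with kernel $\cT^+(\ker f)$. This map is onto, since it sends $b_e\otimes b_e\otimes y_e$ to $b_e$. As $d_B-h\nu\ge2$,
\[
\dim\cT^+(\ker f)\le k_0-2<\dim\ker f .
\]
Whenever $\cT^+(\cK)\ne0$, we can lower its dimension by passing to a hyperplane of $\cK$ that omits a nonzero column of one of its arrays. So for every $1\le k\le k_0-1$ there is a $k$-dimensional space with $\dim\cT^+<k$. There is also one with $\cT^-=0$, namely any $k$-dimensional subspace of $\cK_-$.

The maps $\Phi^\pm_V$ depend linearly on $V$. Outside a proper algebraic set of linear maps $V$, the $K_e$ are therefore independent and both kernels have their least possible dimension. These properties depend only on the range of $V$, so they hold for almost every isometry.
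\end{pf}

We will also vary the inner product on $E$. For an invertible matrix $G$ on $E$, define the isometry
\[
V_G=(1\otimes G)VH_G,\qquad H_G=\big(V^\dagger(1\otimes G^\dagger G)V\big)^{-1/2}.
\]
Singularity and the relation $N^c\succeq N$ are measurable properties of the range of $V$. This range is uniformly distributed on the Grassmannian, and $1\otimes G$ acts there as a diffeomorphism. By Fubini's theorem, to prove that such a property holds almost surely, it is enough to prove that for almost every $V$ it holds for $V_G$ for almost every $G$.

\begin{lemma}\label{le:notln}
If $d_E<d_Ad_B/2$, then $N^c\not\succeq N$ for almost every $V$.
\end{lemma}

\begin{pf}
Fix $V$ as in Part 2 of Lemma~\ref{le:alg}. Take $R=\C^{d_B}$ and $\Omega=\sum_i\ket i\ket i$, and write $\Lambda=N^c\otimes\id_R$. Put $k_e=(K_e^\dagger\otimes1)\Omega$ and
\[
C=(N\otimes\id_R)^\dagger(\kb\Omega\Omega)=\sum_e\kb{k_e}{k_e}.
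\]
Let $\Pi\ne0$ be the projector onto $\ker C$. Define $\cP=\ker\Lambda(\Pi)$, and
\[
\cL=\{\Lambda^\dagger(Y):\ Y\text{ Hermitian and supported on }\cP\}.
\]
A vector $w\in E\otimes R$ lies in $\cP$ exactly when
\begin{equation}\label{eq:P}
(L_i^\dagger\otimes1)w\in\mathrm{span}\{k_e\}\quad\text{for all }i .
\end{equation}

\emph{Step 1: if $C\notin\cL$, then $N^c\not\succeq N$.} Choose a Hermitian $X$ on $AR$ that is orthogonal to $\cL$ and has $\tr CX\ne0$. By \eqref{eq:P}, $\Pi$ is orthogonal to $\cL$ and to $C$. Adding a multiple of $\Pi$ and rescaling, we may assume $\tr X=0$ and $\|X\|\le1/2$. For small $\epsilon>0$, let $U$ choose uniformly between the states
\[
\rho_\pm=\frac{\Pi+\epsilon(1\pm X)}{\tr(\Pi+\epsilon1)} .
\]

The receiver can test for $\Omega$. This outcome has probability proportional to $\epsilon(\tr C\pm\tr CX)$, so $I(U;BR)\ge c_1\epsilon$ with $c_1>0$ independent of $\epsilon$.

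For the environment, let $P_0$ be the projector onto $\cP$, and put $\Delta=\epsilon\Lambda(X)$. The choice of $X$ gives $P_0\Delta P_0=0$. Since the $K_e$ are independent, $\Lambda(1)>0$. So there is a $c>0$, independent of $\epsilon$, such that for $|t|\le1$,
\[
\tau_t:=\Lambda(\Pi+\epsilon1)+t\Delta\ \ge\ \bar\tau:=c\,(1-P_0+\epsilon P_0).
\]
In natural units, the second derivative of $-H(\tau_t)$ is $g_{\tau_t}$, where
\[
g_\tau=\int_0^\infty\tr\big[\Delta(\tau+s)^{-1}\Delta(\tau+s)^{-1}\big]\,ds .
\]
This is decreasing in $\tau$. As the normalization of $\rho_\pm$ is at least one,
\begin{align*}
I(U;ER)&\le H(\tau_0)-\tfrac12H(\tau_1)-\tfrac12H(\tau_{-1})\le\tfrac12\,g_{\bar\tau}\\
&=\frac1{2c}\|(1-P_0)\Delta(1-P_0)\|_2^2\\
&\quad+\frac{\ln(1/\epsilon)}{c(1-\epsilon)}\|P_0\Delta(1-P_0)\|_2^2 .
\end{align*}
This is $O(\epsilon^2\ln(1/\epsilon))$. Hence $I(U;ER)<I(U;BR)$ for small $\epsilon$.

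\emph{Step 2: $C\notin\cL$ for $V_G$, for almost every $G$.} To $w\in E\otimes R$ associate the array whose $j$th column is $\sum_e\overline{w_{ej}}K_e$. This correspondence is injective, and \eqref{eq:P} says that the rows of the array also lie in $\cK$. So $\dim\cP=\dim\cT(\cK)<d_E$, and $\cL$ has real dimension less than $d_E^2$.

Now replace $V$ by $V_G$. The factor $H_G$ conjugates $C$ and $\cL$ by the same invertible matrix, so we can ignore it. The factor $G$ leaves $\mathrm{span}\{k_e\}$ unchanged, replaces $L_i$ by $GL_i$, and replaces $\cP$ by $(G^\dagger)^{-1}\cP$. It thus leaves $\cL$ unchanged. It replaces $C$ by
\[
\sum_{e,f}(G^\dagger G)_{ef}\kb{k_e}{k_f}.
\]
These operators span a real space of dimension $d_E^2$. Membership in $\cL$ therefore forces a nonzero real polynomial in $G$ to vanish, which happens only on a null set.
\end{pf}

\begin{lemma}\label{le:sing}
If $d_E\le d_A+d_B-2$, then almost every channel is singular.
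\end{lemma}

\begin{pf}
Let $B_0$ be the span of the ranges of the $K_e$. Almost surely $\dim B_0=\min\{d_B,d_Ad_E\}$, and then $d_E\le d_A+\dim B_0-2$. The product vectors of $B_0^*\otimes A$ form a projective variety of dimension $d_A+\dim B_0-2$, which meets any $d_E$ hyperplanes. So there are nonzero $v\in B_0$ and $\psi\in A$ with $\bra vK_e\ket\psi=0$ for all $e$.

Since $v\in B_0$ and $V$ is injective, we can choose $\varphi$ and $u$ such that $x=(\bra v\otimes1)V\varphi$ and $y=(\bra u\otimes1)V\psi$ are both nonzero. For $V_G$, use the inputs $H_G^{-1}\psi$ and $H_G^{-1}\varphi$. The first condition of Definition~\ref{def:sing} still holds. The second becomes $\bra yG^\dagger G\ket x\ne0$, which holds for almost every $G$.
\end{pf}

Assume \eqref{eq:main}. By Lemmas~\ref{le:notln} and~\ref{le:sing}, almost every $N$ is singular and has $N^c\not\succeq N$. Lemmas~\ref{le:ppm} and~\ref{le:act}, with $M=N$, give $2Q(N)=Q(N\otimes N)>0$. This proves the first half of Theorem~\ref{th:main}. \hfill$\blacksquare$

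\subsection{Converse}

Each term of the minimum in \eqref{eq:main} corresponds to its own obstruction. At $d_Ad_B/2$ the environment can reproduce the output. At $d_A+d_B-1$ it can reproduce the transpose of the output.

\begin{lemma}\label{le:clone}
If $d_E\ge d_Ad_B/2$, then the antidegradable channels contain a nonempty open set of isometries.
\end{lemma}

\begin{pf}
Take the matrices of Part 1 of Lemma~\ref{le:alg}, and append nonzero rank-one matrices until there are $d_E$ of them. Write them as $\kb{b_e}{a_e}$. The map $\Phi^+$ is still onto, and it remains so if all the matrices are multiplied by a common invertible matrix on either side. By a generic multiplication on the left we arrange $\ip{b_f}{b_e}\ne0$ for all $e,f$. We normalize the $b_e$, and by a multiplication on the right we arrange $\sum_e\kb{a_e}{a_e}=1$. Then
\[
V_0=\sum_e\ket{b_e}\ket e\bra{a_e}
\]
is an isometry, and the maps $\kb{b_e}{e}$ lie in $\ker\Phi^+_{V_0}$.

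For $V$ near $V_0$ the map $\Phi^+_V$ is onto, so the projector onto its kernel is continuous in $V$. Let $w_e$ be the projection of $\kb{b_e}e$ onto this kernel. Consider the linear map
\[
\Gamma\mapsto\sum_{e,f}\Gamma_{ef}\,w_f^\dagger w_e
\]
on Hermitian $d_E\times d_E$ matrices. At $V_0$ it sends $\Gamma$ to $\sum_{e,f}\Gamma_{ef}\ip{b_f}{b_e}\kb fe$. So at $V_0$ it is invertible and fixes the identity. For $V$ near $V_0$, the preimage $\Gamma$ of the identity is then positive definite, and
\[
\cD(\tau)=\sum_{e,f}\Gamma_{ef}\,w_e\tau w_f^\dagger
\]
is a channel from $E$ to $B$. Every $(1\otimes w_e)V$ takes values in the symmetric subspace of $B\otimes B$. The two marginals of $(\id\otimes\cD)(V\rho V^\dagger)$ are therefore equal, which says that $N=\cD\circ N^c$.
\end{pf}

\begin{lemma}\label{le:transp}
Let $\Theta$ denote transposition on $B$. If $d_E\ge d_A+d_B-1$, then on a nonempty open set of isometries there is a channel $\cD$ with $\cD\circ N^c=\Theta\circ N$.
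\end{lemma}

\begin{pf}
Let $\mu$ be the standard Gaussian measure on $\C$, and let $\kappa(z)=\sum_{i=0}^{d_B-1}|z|^{2i}$. Realize $A$ as the polynomials of degree less than $d_A$ in $L^2(\kappa\mu)$. Write $E=E_0\oplus E_1$, where $E_0$ is realized as the polynomials of degree less than $d_A+d_B-1$ in $L^2(\mu)$. Then
\[
V_0f=\sum_{i=0}^{d_B-1}\ket i\otimes z^if
\]
is an isometry. With the unit vectors $\beta_z=\kappa(z)^{-1/2}\sum_iz^i\ket i$, its channels are
\begin{align*}
N_0(\kb fg)&=\int f(z)\overline{g(z)}\,\kappa(z)\,\kb{\beta_z}{\beta_z}\,d\mu(z),\\
N_0^c(\kb fg)&=\sum_i\kb{z^if}{z^ig}.
\end{align*}

Define a channel $\cD_0$ as follows. It first measures whether its input is in $E_0$ or in $E_1$. On $E_1$ it outputs the maximally mixed state. On $E_0$ it acts by
\[
\cD_0(\kb pq)=\int p(z)\overline{q(z)}\;\Theta(\kb{\beta_z}{\beta_z})\,d\mu(z).
\]
Then $\cD_0\circ N_0^c=\Theta\circ N_0$. Two further facts make this identity stable.

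First, the Choi matrix of $\cD_0$ is positive definite. On $E_0$, its Kraus operators have entries $\bar z^{\,i}z^s/\sqrt{s!\,\kappa(z)}$. The monomials $\bar z^{\,i}z^s$ are linearly independent, so these operators span all maps from $E_0$ to $B$. On $E_1$ the claim is clear.

Second, $N_0^c$ is injective. If $\kb fg$ is identified with the polynomial $f(z)\overline{g(\zeta)}$, then $N_0^c$ is multiplication by $\sum_i(z\bar\zeta)^i$.

For $V$ near $V_0$, the map $N^c$ thus has the left inverse $\Xi=\big((N^c)^\dagger\circ N^c\big)^{-1}\circ(N^c)^\dagger$. It preserves Hermiticity and is continuous in $V$. Put
\[
\cD=\cD_0+(\Theta\circ N-\cD_0\circ N^c)\circ\Xi .
\]
Then $\cD\circ N^c=\Theta\circ N$. The correction term preserves Hermiticity, has traceless outputs, and tends to zero as $V\to V_0$. So $\cD$ is trace preserving, and it is completely positive for $V$ close to $V_0$.
\end{pf}

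In the case of Lemma~\ref{le:clone}, $P(N)=0$ by Remark~\ref{re:anti}. In the case of Lemma~\ref{le:transp} we use the known transposition argument \cite{bradler,ss,zw2}. The channel $\cD^{\otimes n}$ turns each state of $E^n$ into the transpose of the corresponding state of $B^n$. Transposition preserves spectra, so $I(U;E^n)\ge I(U;B^n)$ for every ensemble, and again $P(N)=0$. This finishes the proof of Theorem~\ref{th:main}. \hfill$\blacksquare$

\smallskip
Randomness entered the achievability proof only to verify the hypotheses of Lemma~\ref{le:act}. For an individual channel, that lemma leads to an exact criterion for zero capacity, which we now state.

\section{Transparent channels}\label{sec:class}

\begin{definition}
A channel $M$ is \emph{transparent} if there is a $\lambda>0$ for which a simulation of the form \eqref{eq:sim} exists in every dimension $D$.
\end{definition}

By Lemma~\ref{le:ppm}, the following channels are transparent:
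\begin{enumerate}
\item erasure and amplitude damping channels with any loss probability less than one;
\item the qutrit channel $\rho\mapsto\frac12\rho+\frac14(1\cdot\tr\rho-\rho^T)$ of \cite{zw1}, with $\psi\propto\ket0+i\ket1$, $v=\bar\psi$ and $\varphi=u=\ket2$;
\item almost every channel with $d_E\le d_A+d_B-2$;
\item any channel with a singular tensor power, and any tensor product with a transparent factor.
\end{enumerate}

\begin{theorem}\label{th:class}
For a transparent channel $N$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Q(N)=0$;
\item[(b)] $P(N)=0$;
\item[(c)] $P(N\otimes M)=0$ for every antidegradable $M$;
\item[(d)] $N^c\succeq N$.
\end{enumerate}
Moreover, a tensor product of transparent channels of zero quantum capacity has zero private capacity.
\end{theorem}

\begin{pf}
Clearly (c) implies (b), and (b) implies (a). Lemma~\ref{le:act} with $M=N$ shows that (a) implies (d).

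The rest follows from the tensorization of the order \cite{hrf}. We recall the argument, which exchanges one output at a time, as in \cite{wn} for classical less noisy receivers. Let $N_r^c\succeq N_r$ for $1\le r\le n$, and take any ensemble of joint inputs. Definition~\ref{def:cln}, with side system $R=E_1^{r-1}B_{r+1}^n$, gives
\[
I(U;E_1^{r-1}B_r^n)\le I(U;E_1^{r}B_{r+1}^n).
\]
Chaining these inequalities gives $I(U;B^n)\le I(U;E^n)$. So any tensor product of such channels has zero private capacity. Together with Remark~\ref{re:anti}, this shows that (d) implies (c), and it proves the last assertion.
\end{pf}

We also obtain the exact range for random channels that are assisted by a channel of zero capacity.

\begin{corollary}\label{co:super}
Let $M$ be transparent and antidegradable, for instance a qubit erasure channel with erasure probability in $[1/2,1)$. Then $Q(N\otimes M)>0$ for almost every $N$ if and only if $d_E<d_Ad_B/2$. If
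\[
d_A+d_B-1\le d_E<d_Ad_B/2,
\]
then with positive probability $P(N)=P(M)=0$ and yet $Q(N\otimes M)>0$.
\end{corollary}

\begin{pf}
Lemmas~\ref{le:act} and~\ref{le:notln} give positivity for $d_E<d_Ad_B/2$. For larger $d_E$, use Lemma~\ref{le:clone} and the fact that a product of antidegradable channels is antidegradable. For the last claim, intersect the almost sure event with the open set of Lemma~\ref{le:transp}.
\end{pf}

\begin{remark}
Transparency cannot be dropped from Theorem~\ref{th:class}, since the channels in the last part of Corollary~\ref{co:super} satisfy (b) but not (c). Nor can (d) be replaced by antidegradability, since the channel in example 2 has zero capacity and is not antidegradable \cite{zw1}. A channel all of whose outputs have full rank is not singular, so our results do not locate the noise threshold of the depolarizing channel. The proofs also give no useful lower bound on a capacity that they show to be positive.
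\end{remark}

\section{Conclusion}

Almost every channel has positive quantum capacity, and likewise positive private capacity, exactly when $d_E<\min\{d_A+d_B-1,\,d_Ad_B/2\}$. With an erasure channel as a helper, the condition becomes $d_E<d_Ad_B/2$, and between the two bounds superactivation occurs with positive probability. For transparent channels, a completely less noisy environment is the only possible reason for zero capacity.

\end{document}
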